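\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\vk}{\varkappa}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ind}{index}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\SF}{SpFlow}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{definition}[theorem]{Definition}

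\begin{document}

\title[A short proof of the index formula]{A short proof of the trace and
index formulas for relatively trace class perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D=(d/dt)+A(t)$ in $L^2(\bbR;\cH)$, where the self-adjoint operators
$A(t)$ join $A_-$ to $A_+$ and the derivative $A'(t)$ is integrable and
relatively trace class. We give a short proof, in full generality, of three
theorems of Gesztesy, Latushkin, Makarov, Sukochev, and Tomilov: the trace
formula for the resolvents of $D^*D$ and $DD^*$, Pushnitski's formula
\[
\xi(\lambda;DD^*,D^*D)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}},
\]
and, for invertible $A_\pm$, the expressions for the index of $D$ in terms of
spectral flow, spectral shift, Morse projections, and a perturbation
determinant.

We slow the path down by a change of time with bounded displacement. The trace
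in question can then change only by the index of a pair of projections, so it
does not change at all, and its limit is found by dominated convergence.
Double operator integrals, Jost solutions, and approximation by bounded or
finite-dimensional paths are not used.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

We start with the formulas to be proved and the idea of the proof, and then
discuss earlier work.

Consider self-adjoint operators $A(t)=A_-+B(t)$, $t\in\bbR$, in a separable
complex Hilbert space $\cH$, such that $B(-\infty)=0$ and
\begin{equation}\label{1.1}
\int_\bbR\big\|B'(t)(A_-^2+I)^{-1/2}\big\|_1\,dt<\infty .
\end{equation}
The operators $B(t)$ may be unbounded, and the spectrum of $A_-$ is arbitrary.
Put $A_+=A(+\infty)$ and, in $L^2(\bbR;\cH)$,
\[
D=\frac{d}{dt}+A(\cdot),\qquad H_1=D^*D,\qquad H_2=DD^*.
\]
The central result of Gesztesy, Latushkin, Makarov, Sukochev, and Tomilov
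\cite{GLMST} is that, with $g_z(x)=x(x^2-z)^{-1/2}$,
\begin{equation}\label{1.2}
\Tr\big((H_2-z)^{-1}-(H_1-z)^{-1}\big)
=\frac1{2z}\tr\big(g_z(A_+)-g_z(A_-)\big),\quad z\in\bbC\setminus[0,\infty).
\end{equation}
From it they obtain Pushnitski's formula, which links the spectral shift
functions of the pairs $(H_2,H_1)$ and $(A_+,A_-)$. For boundedly invertible
$A_\pm$ they also obtain a chain of equalities beginning with
\begin{equation}\label{1.3}
\ind(D)=\SF\big(\{A(t)\}_{t=-\infty}^\infty\big)=\xi(0;A_+,A_-).
\end{equation}
All of these results are reproved here; see Theorems \ref{tTrace},
\ref{tPush}, and \ref{tIndex}.

The idea is as follows. Write $g=g_{-1}$ and $R_j=(H_j+I)^{-1}$. Since
$H_2-H_1=2B'$, the trace $\Tr(R_1-R_2)$ is the integral over $s$ of $2B'(s)$
against the value at $(s,s)$ of the integral kernel of $R_2R_1$. Now
reparametrize the path so that it passes through $A(s)$ at time $s+rg(s)$,
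where $r\ge0$. Because $g$ is bounded, the projection onto the graph of $D$
moves continuously in trace norm. The trace of a difference of projections is
an integer, and it follows that $\Tr(R_1-R_2)$ is independent of $r$. Because
$g'>0$, the path becomes constant near each of its points as $r\to\infty$, and
the kernel tends to its constant coefficient value $\frac14g'(A(s))$. Hence
\[
\Tr(R_1-R_2)=\frac12\int_\bbR\tr\big(B'(s)g'(A(s))\big)\,ds
=\frac12\tr\big(g(A_+)-g(A_-)\big),
\]
which is \eqref{1.2} for $z=-1$.

The first equality in \eqref{1.3} goes back to Atiyah, Patodi, and Singer
\cite{APS}; Robbin and Salamon \cite{RS} proved it for abstract operators with
discrete spectrum. Formula \eqref{1.2} is due to Callias \cite{Ca} for
$\dim(\cH)<\infty$, and the connection with the spectral shift function was
made by Boll\'e, Gesztesy, Grosse, Schweiger, and Simon \cite{BGGSS}.
Pushnitski \cite{Pu} treated trace class $B'(t)$ by a computation with matrix
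Jost solutions followed by two approximation steps; another approach to his
result, through Fredholm determinants, is given in \cite{CGPST}. The proof in
\cite{GLMST} reduces \eqref{1.1} to Pushnitski's theorem by spectral cutoffs,
and uses quadratic form estimates and double operator integrals to remove the
cutoffs. Carey, Levitina, Potapov, and Sukochev \cite{CLPS} extended this
scheme to bounded perturbations satisfying higher Schatten class conditions.
Recently F\"urst and Kevo \cite{FK} gave a heat kernel proof, independent of
\cite{Pu}, for paths which need not be relatively compact. It involves
mollification, spectral truncation, and an additional regularity condition on
$B'$; for the setting \eqref{1.1} they refer to \cite{GLMST}.

The work closest to ours is that of Carey, Grosse, and Kaad \cite{CGK}. The
strategy of proving invariance and then taking an adiabatic limit is theirs,
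and they trace it to \cite{BCPRSW}. They treat $B(t)=h(t)V$, where $h$ is
smooth and constant near $\pm\infty$ and $V$ is a bounded operator in an
abstract pseudodifferential calculus. They rely on the invariance theorem of
Carey and Kaad \cite{CK}, whose prototype is due to Gesztesy and Simon
\cite{GS}. What we add is a way of carrying out this strategy under
\eqref{1.1} alone, with no such calculus and no prior invariance theorem. The
bounded displacement removes the need for any decay of $B'$ beyond
integrability, and the limit requires only strong convergence of resolvents.
We do not recover the higher Schatten class results of \cite{CGK,CLPS,FK}.

Section \ref{s2} contains the statements and reduces \eqref{1.2} to three
propositions. Section \ref{s3} collects the consequences of \eqref{1.1} that
we need. The two sides of \eqref{1.2} are computed in Sections \ref{s4} and
\ref{s5}. Pushnitski's formula is proved in Section \ref{s6}, and the index
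theorem in Section \ref{s7}. No result of \cite{GLMST} or \cite{Pu} is used.
Apart from textbook operator theory, we quote only Krein's trace formula for
bounded operators (Theorem \ref{tKrein}) and the integrality of the trace of a
difference of projections (Theorem \ref{tProj}).

Finally, some notation. We write $\cB_1$ for the trace class, and
$\|\cdot\|_1$, $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. We put
$\cL=L^2(\bbR;\cH)$ and denote by $\tr$ the trace in $\cH$, and by $\Tr$ the
trace in $\cL$ or $\cL\oplus\cL$. Scalar products are linear in the second
argument, $E_T(\cdot)$ is the spectral measure of $T$,
$\Re T=(T+T^*)/2$, and $\overline\bbR=[-\infty,\infty]$. An operator in $\cH$
acts pointwise in $\cL$, and componentwise in direct sums, under the same
name. Square roots are principal branches.

\section{Principal Results}\label{s2}

The following assumptions are in force for the rest of the paper.

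\begin{hypothesis}\label{h}
$(i)$ $A_-$ is self-adjoint in $\cH$. Put $\vk=(A_-^2+I)^{1/2}$.\\
$(ii)$ $B(t)$ and $B'(t)$, $t\in\bbR$, are symmetric operators on
$\dom(A_-)$.\\
$(iii)$ For all $f,h\in\cH$, the function $t\mapsto(f,B(t)\vk^{-1}h)$ is
locally absolutely continuous, has derivative $(f,B'(t)\vk^{-1}h)$ a.e., and
tends to $0$ as $t\to-\infty$.\\
$(iv)$ $C(t):=B'(t)\vk^{-1}\in\cB_1$ for $t\in\bbR$, and
$\int_\bbR\|C(t)\|_1\,dt<\infty$.
\end{hypothesis}

This is implied by \cite[Hypothesis 2.1]{GLMST} together with the
normalization $B(-\infty)=0$ adopted in \cite[Sect.\ 3]{GLMST}. The further
assumptions made there, on closedness and on measurability of resolvents, will
not be needed.

We show in Section \ref{s3} that $B(t)$ has limits at $\pm\infty$ and that
$A(t)=A_-+B(t)$ is self-adjoint on $\dom(A_-)$ for all $t\in\overline\bbR$.
Put $A_+=A(+\infty)$ and $\vk_t=(A(t)^2+I)^{1/2}$. The domain of $D$ is the
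Hilbert space
\[
\cW=W^{1,2}(\bbR;\cH)\cap L^2(\bbR;\dom(A_-)),\qquad
\|u\|_\cW^2=\|u'\|_\cL^2+\|\vk u\|_\cL^2 .
\]
By Lemma \ref{lQ}, $D$ is closed and $D^*=-(d/dt)+A(\cdot)$ on $\cW$. Thus
$H_1$ and $H_2$ are self-adjoint and nonnegative.

\begin{theorem}\label{tTrace}
One has $(H_2-z)^{-1}-(H_1-z)^{-1}\in\cB_1$ for
$z\in\rho(H_1)\cap\rho(H_2)$. For $z\in\bbC\setminus[0,\infty)$ one has
$g_z(A_+)-g_z(A_-)\in\cB_1$, and the trace formula \eqref{1.2} holds.
\end{theorem}

The proof expresses both sides of \eqref{1.2} through the function
\[
w(s)=\tr\big(\vk_s^{-3/2}B'(s)\vk_s^{-3/2}\big),\quad s\in\bbR .
\]
The next three propositions are proved in Sections \ref{s4}, \ref{s5}, and
\ref{s6}, in this order.

\begin{proposition}\label{pL}
One has $R_1-R_2\in\cB_1$ and $\Tr(R_1-R_2)=\frac12\int_\bbR w(s)\,ds$.
\end{proposition}

\begin{proposition}\label{pR}
The map $t\mapsto g(A(t))-g(A_-)$ is continuous from $\overline\bbR$ to
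$\cB_1$, and $\tr\big(g(A_+)-g(A_-)\big)=\int_\bbR w(s)\,ds$.
\end{proposition}

\begin{proposition}\label{pA}
For $z\in\bbC\setminus[0,\infty)$ the operator $g_z(A_+)-g_z(A_-)$ is trace
class, and its trace is analytic in $z$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{tTrace}]
The identity
\[
(H_1-z)^{-1}-(H_2-z)^{-1}
=(H_1+I)(H_1-z)^{-1}\,[R_1-R_2]\,(H_2+I)(H_2-z)^{-1}
\]
gives the first assertion and the analyticity of the left-hand side of
\eqref{1.2}. Propositions \ref{pL} and \ref{pR} give \eqref{1.2} for $z=-1$.
For $k>0$, the path $k^{-1}A(t/k)$ also satisfies Hypothesis \ref{h}, and a
dilation shows that its operator $D$ is unitarily equivalent to $k^{-1}D$.
Since $g(x/k)=g_{-k^2}(x)$, the case $z=-1$ for this path is \eqref{1.2} for
$z=-k^2$. Analytic continuation completes the proof.
\end{proof}

To introduce the spectral shift functions we recall the following.

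\begin{theorem}[Krein; see {\cite[Sects.\ 8.2, 8.3]{Ya}}]\label{tKrein}
Let $S_0,S_1$ be self-adjoint with spectra in a compact interval $J$, and let
$S_1-S_0\in\cB_1$. There is a unique real function
$\xi(\,\cdot\,;S_1,S_0)\in L^1(\bbR)$, vanishing outside $J$, such that for
every $\psi$ that is smooth near $J$, the operator $\psi(S_1)-\psi(S_0)$ is
trace class with trace $\int_J\psi'(\mu)\,\xi(\mu;S_1,S_0)\,d\mu$.
\end{theorem}

In view of Propositions \ref{pL} and \ref{pR} we may define
\begin{align}
\xi(\nu;A_+,A_-)&=\xi\big(g(\nu);g(A_+),g(A_-)\big),\quad\nu\in\bbR,
\label{xiA}\\
\xi(\lambda;H_2,H_1)&=-\xi\big((\lambda+1)^{-1};R_2,R_1\big),\quad\lambda>0,
\label{xiH}
\end{align}
and $\xi(\lambda;H_2,H_1)=0$ for $\lambda<0$. By a change of variables,
$\xi(\,\cdot\,;H_2,H_1)$ is integrable against $(1+|\lambda|)^{-2}d\lambda$,
and
\begin{equation}\label{trH}
\Tr\big(f(H_2)-f(H_1)\big)=\int_0^\infty f'(\lambda)\,
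\xi(\lambda;H_2,H_1)\,d\lambda
\end{equation}
for $f\in C_0^\infty(\bbR)$ and for $f(\lambda)=(\lambda-z)^{-1}$,
$z\notin[0,\infty)$. So both functions are normalized as in \cite{GLMST}.

\begin{theorem}\label{tPush}
For a.e.\ $\lambda>0$,
\begin{equation}\label{push}
\xi(\lambda;H_2,H_1)=\frac1\pi\int_{-\lambda^{1/2}}^{\lambda^{1/2}}
\frac{\xi(\nu;A_+,A_-)\,d\nu}{(\lambda-\nu^2)^{1/2}},
\end{equation}
and the integral converges absolutely.
\end{theorem}

For the last theorem, let $E_\pm=E_{A_\pm}((-\infty,0))$ be the Morse
projections, and let
\[
\Delta(z)=\det\big((A_+-z)(A_--z)^{-1}\big),\quad\Im z>0,
\]
be the perturbation determinant. We take the branch of $\ln\Delta$ for which
$\ln\Delta(iy)\to0$ as $y\to+\infty$. The index of a pair of projections and
the spectral flow are recalled in Theorem \ref{tProj} and Definition
\ref{dSF}.

\begin{theorem}\label{tIndex}
Suppose that $0\in\rho(A_+)\cap\rho(A_-)$. Then $D$ is Fredholm,
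$E_--E_+\in\cB_1$, and $(E_-,E_+)$ is a Fredholm pair. The functions
$\xi(\,\cdot\,;A_+,A_-)$ and $\xi(\,\cdot\,;H_2,H_1)$ are a.e.\ constant near
$0$ and immediately to the right of $0$, respectively, and
\begin{align*}
\ind(D)&=\SF\big(\{A(t)\}_{t=-\infty}^\infty\big)
=\xi(0;A_+,A_-)=\xi(0_+;H_2,H_1)\\
&=\ind(E_-,E_+)=\tr(E_--E_+)
=\pi^{-1}\lim_{\e\downarrow0}\Im\ln\Delta(i\e).
\end{align*}
\end{theorem}

\section{The Relative Trace Class Setting}\label{s3}

A weakly measurable function with values in $\cB_1$ is measurable in trace
norm, being the pointwise limit of its finite-dimensional compressions. We use
this for all Bochner integrals below. In particular,
$C\in L^1(\bbR;\cB_1)$ and
\begin{equation}\label{BC}
B(t)\vk^{-1}=\int_{-\infty}^tC(s)\,ds .
\end{equation}
This formula defines the symmetric operators $B(\pm\infty)$ on $\dom(A_-)$,
and shows that $A(t)\vk^{-1}$ is norm continuous on $\overline\bbR$.

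\begin{lemma}\label{lRel}
There is $\beta\ge0$ such that, with $c=2\beta+4$,
\begin{equation}\label{rel}
\|B(t)h\|\le\tfrac12\|\vk h\|+\beta\|h\|,\qquad
\|\vk h\|\le c\|\vk_th\|
\end{equation}
for all $t\in\overline\bbR$ and $h\in\dom(A_-)$. Each $A(t)$ is self-adjoint
on $\dom(A_-)$.
\end{lemma}

\begin{proof}
By dominated convergence,
$\int_\bbR\|C(s)E_\vk((n,\infty))\|_1\,ds\le\frac12$ for some $n$. Then
\eqref{BC} gives the first inequality with $\beta=n\int_\bbR\|C(s)\|_1\,ds$.
Self-adjointness follows from the Kato--Rellich theorem, and the second
inequality from
$\|\vk h\|\le\|A(t)h\|+\frac12\|\vk h\|+(\beta+1)\|h\|$.
\end{proof}

The next lemma is the symmetric case of a known interpolation inequality
(cf.\ \cite{Le}, \cite[Sect.\ 4]{GLMST}). We prove it by a standard comparison
of eigenvalues (cf.\ \cite[Ch.\ 8]{Si}).

\begin{lemma}\label{lSym}
Let $T\ge I$ be self-adjoint, and let $V$ be symmetric on $\dom(T)$ with
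$VT^{-1}\in\cB_1$. Then there is a self-adjoint $K\in\cB_1$ with
$\|K\|_1\le\|VT^{-1}\|_1$ and
\[
(f,Vh)=(T^{1/2}f,KT^{1/2}h),\quad f,h\in\dom(T).
\]
\end{lemma}

\begin{proof}
Let $P_n=E_T([1,n])$. The operator $K_n=T^{-1/2}P_nVP_nT^{-1/2}$ is
self-adjoint, and on $\ran(P_n)$ it is similar to $P_nVT^{-1}P_n$. So it is
compact, and Weyl's inequality between eigenvalues and singular values gives
$\|K_n\|_1\le\|VT^{-1}\|_1$. Since $K_n=P_nK_mP_n$ for $m\ge n$, the $K_n$
converge weakly to a self-adjoint $K$, which obeys the same bound by lower
semicontinuity of the trace norm. The identity holds on
$\bigcup_n\ran(P_n)$, which is a core for $T$.
\end{proof}

Taking $T=\vk$ and $V=B'(s)$, we obtain $K\in L^1(\bbR;\cB_1)$ such that
\begin{equation}\label{K}
(f,B'(s)h)=(\vk^{1/2}f,K(s)\vk^{1/2}h),\quad f,h\in\dom(A_-).
\end{equation}
The factors $\vk^{1/2}$ are absorbed by evaluation at a point. Indeed, the
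algebraic tensor product $\cW_0=C_0^\infty(\bbR)\otimes\dom(A_-)$ is dense in
$\cW$, as one sees by first applying $E_\vk([1,n])$. For $u\in\cW_0$,
\[
\|\vk^{1/2}u(t)\|^2=2\Re\int_{-\infty}^t(\vk u(x),u'(x))\,dx\le\|u\|_\cW^2 .
\]
Hence, for each $t\in\bbR$,
\begin{equation}\label{gamma}
\gamma_tu=\vk^{1/2}u(t)\quad\text{defines a contraction }
\gamma_t:\cW\to\cH .
\end{equation}

We will also use the following fact.

\begin{theorem}[{\cite[Prop.\ 3.1, Thm.\ 4.1]{ASS}}]\label{tProj}
Let $P,P'$ be orthogonal projections with $P-P'\in\cB_1$. Then $(P,P')$ is a
Fredholm pair, that is, $P'P:\ran(P)\to\ran(P')$ is a Fredholm operator. Its
index $\ind(P,P')$ equals the trace of $P-P'$, which is therefore an integer.
\end{theorem}

Consequently, if orthogonal projections $P(r)$ depend on a parameter $r$ in an
interval, and $r\mapsto P(r)-P(r_0)$ is continuous with values in $\cB_1$,
then all the differences $P(r)-P(r')$ have trace zero.

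\section{The Left-Hand Side of the Trace Formula and the Adiabatic Limit}
\label{s4}

For a continuous function $\phi:\bbR\to\bbR$, let $A_\phi$ be multiplication
by $A(\phi(t))$, and put $D_\phi=(d/dt)+A_\phi$ on $\cW$. In $\cL\oplus\cL$
consider
\[
Q_\phi=\begin{pmatrix}I&-\frac{d}{dt}+A_\phi\\[1mm]
\frac{d}{dt}+A_\phi&-I\end{pmatrix}\ \text{ on }\cW\oplus\cW,\qquad
\sigma_1=\begin{pmatrix}0&I\\I&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}I&0\\0&-I\end{pmatrix}.
\]

\begin{lemma}\label{lQ}
$(i)$ $D_\phi$ is closed and $D_\phi^*=-(d/dt)+A_\phi$ on $\cW$. The operator
$Q_\phi$ is self-adjoint and invertible. With
$R_{1,\phi}=(D_\phi^*D_\phi+I)^{-1}$ and
$R_{2,\phi}=(D_\phi D_\phi^*+I)^{-1}$,
\begin{equation}\label{G}
G_\phi:=Q_\phi^{-1}=\begin{pmatrix}R_{1,\phi}&D_\phi^*R_{2,\phi}\\
D_\phi R_{1,\phi}&-R_{2,\phi}\end{pmatrix},\qquad
\|G_\phi\|_{\cL\oplus\cL\to\cW\oplus\cW}\le c .
\end{equation}
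$(ii)$ $G_\phi+\frac12(I-\sigma_3)$ is an orthogonal projection.\\
$(iii)$ If $\phi_n\to\phi$ pointwise, then
$(\gamma_0R_{j,\phi_n})^*\to(\gamma_0R_{j,\phi})^*$ strongly, $j=1,2$. Here
$\gamma_0R_{j,\phi}$ is regarded as an operator from $\cL$ to $\cH$.
\end{lemma}

\begin{proof}
$(i)$ Let $Q_-$ be the same matrix with $A_-$ in place of $A_\phi$. The
Fourier transform and the spectral theorem turn $Q_-$ into multiplication by a
Hermitian $2\times2$ matrix with square $(1+p^2+\nu^2)I$. Hence $Q_-$ is
self-adjoint on $\cW\oplus\cW$, and $\|Q_-u\|=\|u\|_\cW$. By \eqref{rel},
\[
\|(Q_\phi-Q_-)u\|\le\tfrac12\|Q_-u\|+\beta\|u\| ,
\]
so $Q_\phi$ is self-adjoint by the Kato--Rellich theorem. The self-adjointness
of $Q_\phi-\sigma_3$ is exactly the assertion about $D_\phi$ and $D_\phi^*$.
Next, $Q_\phi^2=(D_\phi^*D_\phi+I)\oplus(D_\phi D_\phi^*+I)\ge I$, which gives
the formula for $G_\phi=Q_\phi Q_\phi^{-2}$. Finally,
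$\frac12\|u\|_\cW\le\|Q_\phi u\|+\beta\|u\|\le(1+\beta)\|Q_\phi u\|$.

$(ii)$ By \eqref{G}, $\sigma_3G_\phi+G_\phi\sigma_3=2G_\phi^2$. Thus the
self-adjoint operator $2G_\phi-\sigma_3$ has square $I$. (The projection in
question is the classical one onto the graph of $D_\phi$; see \cite{St}.)

$(iii)$ Let $N_n$ be multiplication by $[A(\phi_n(t))-A(\phi(t))]\vk^{-1}$.
These operator functions are uniformly bounded and tend to zero in norm for
each $t$, so $N_n^*\to0$ strongly in $\cL$. By the resolvent identity,
\[
(\gamma_0G_\phi-\gamma_0G_{\phi_n})^*
=(\vk G_{\phi_n})^*N_n^*\,\sigma_1(\gamma_0G_\phi)^* .
\]
Since $\|\vk G_{\phi_n}\|\le c$, this tends strongly to zero. Now take the
diagonal entries.
\end{proof}

For $r\ge0$ define
\[
\tau_r(s)=s+rg(s),\qquad\phi_r=\tau_r^{-1}.
\]
These are increasing diffeomorphisms of $\bbR$, and $\phi_0$ is the identity.
We abbreviate the subscript $\phi_r$ to $r$, so that $D_0=D$ and
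$R_{j,0}=R_j$. We need two properties of this family:
\begin{equation}\label{tau}
|\tau_r(s)-\tau_{r'}(s)|\le|r-r'|,\qquad
\lim_{r\to\infty}\phi_r(\tau_r(s)+t)=s,\quad s,t\in\bbR .
\end{equation}
The first holds because $|g|\le1$. The second holds because
$\tau_r(s\pm\delta)-\tau_r(s)\to\pm\infty$ for every $\delta>0$.

\begin{proof}[Proof of Proposition \ref{pL}]
\emph{Step 1. A formula for $R_{1,r}-R_{2,r}$.}
For $u,v\in\cW$ we claim that
\begin{equation}\label{comm}
(D_r^*u,D_r^*v)-(D_ru,D_rv)
=2\int_\bbR\big(\gamma_{\tau_r(s)}u,K(s)\gamma_{\tau_r(s)}v\big)\,ds .
\end{equation}
The left-hand side equals $-2(u',A_rv)-2(A_ru,v')$. For $u,v\in\cW_0$,
integration by parts turns this into
$2\int_\bbR\big(u(t),B'(\phi_r(t))v(t)\big)\phi_r'(t)\,dt$. Substituting
$t=\tau_r(s)$ and using \eqref{K} gives \eqref{comm} on $\cW_0$. Both sides
are bounded forms on $\cW$, so the claim follows.

For $u=R_{1,r}x$ and $v=R_{2,r}y$, with $x,y\in\cL$, the left-hand side of
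\eqref{comm} is $(u,y)-(x,v)=(x,(R_{1,r}-R_{2,r})y)$. Therefore
\begin{equation}\label{diff}
R_{1,r}-R_{2,r}=2\int_\bbR\big(\gamma_{\tau_r(s)}R_{1,r}\big)^*K(s)
\big(\gamma_{\tau_r(s)}R_{2,r}\big)\,ds .
\end{equation}
By \eqref{gamma} and \eqref{G}, the integrand has trace norm at most
$c^2\|K(s)\|_1$. Hence $R_{1,r}-R_{2,r}\in\cB_1$.

\emph{Step 2. The trace does not depend on $r$.}
For $f,h\in\dom(A_-)$, the number $(f,B(\phi_r(t))h)$ is the integral of
\eqref{K} over $\{s:\tau_r(s)<t\}$. So Fubini's theorem gives, for
$u,v\in\cW$,
\[
(u,(A_{r'}-A_r)v)=\int_\bbR\int_{\tau_{r'}(s)}^{\tau_r(s)}
(\gamma_tu,K(s)\gamma_tv)\,dt\,ds .
\]
Inserting this in $G_r-G_{r'}=G_r\sigma_1(A_{r'}-A_r)G_{r'}$, we get
\[
G_r-G_{r'}=\int_\bbR\int_{\tau_{r'}(s)}^{\tau_r(s)}
(\gamma_tG_r)^*\sigma_1K(s)(\gamma_tG_{r'})\,dt\,ds .
\]
By the first property in \eqref{tau},
\[
\|G_r-G_{r'}\|_1\le2c^2\,|r-r'|\int_\bbR\|K(s)\|_1\,ds .
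\]
Lemma \ref{lQ}\,$(ii)$ and Theorem \ref{tProj} now imply $\Tr(G_r-G_0)=0$.
Adding the traces of the diagonal entries in \eqref{G}, we conclude that
\begin{equation}\label{inv}
\Tr(R_1-R_2)=\Tr(R_{1,r}-R_{2,r}),\quad r\ge0 .
\end{equation}

\emph{Step 3. The limit $r\to\infty$.}
Put $\phi_{r,s}(t)=\phi_r(\tau_r(s)+t)$ and
$X_j(r,s)=\gamma_0R_{j,\phi_{r,s}}$. If $U$ is the unitary translation
$(Uu)(t)=u(\tau_r(s)+t)$, then $\gamma_{\tau_r(s)}R_{j,r}=X_j(r,s)U$. So
\eqref{diff} and \eqref{inv} give
\begin{equation}\label{loc}
\Tr(R_1-R_2)=2\int_\bbR\tr\big(K(s)X_2(r,s)X_1(r,s)^*\big)\,ds,\quad r\ge0 .
\end{equation}
Fix $s$. By \eqref{tau}, $\phi_{r,s}$ tends pointwise to the constant function
with value $s$. For this constant function, both resolvents equal
$(-d^2/dt^2+\vk_s^2)^{-1}$, which is convolution with
$\frac12\vk_s^{-1}e^{-\vk_s|t|}$. By Lemma \ref{lQ}\,$(iii)$, both
$X_j(r,s)^*$ therefore converge strongly to the bounded operator $X^*$ given by
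\[
(X^*h)(t)=\tfrac12\vk_s^{-1}e^{-\vk_s|t|}\vk^{1/2}h,\quad
h\in\dom(\vk^{1/2}).
\]
Since $\int_\bbR e^{-2\vk_s|t|}\,dt=\vk_s^{-1}$, we have
$XX^*=\frac14YY^*$, where $Y=\vk^{1/2}\vk_s^{-3/2}$ is bounded. The operators
$X_2(r,s)X_1(r,s)^*$ have norm at most $c^2$ and converge weakly to $XX^*$.
Thus the integrand in \eqref{loc} is bounded by $c^2\|K(s)\|_1$, and it tends
to
\[
\tfrac14\tr\big(Y^*K(s)Y\big)=\tfrac14w(s),
\]
where we used \eqref{K}. Dominated convergence completes the proof.
\end{proof}

\section{The Right-Hand Side of the Trace Formula}\label{s5}

Proposition \ref{pR} is a chain rule under the trace, of the kind introduced
by Birman and Solomyak \cite{BS}. We derive it from the familiar resolvent
representation of $g$. With $\omega=\omega(p)=(1+p^2)^{1/2}$,
\begin{equation}\label{gint}
g(x)=\frac1\pi\int_\bbR\Re\frac1{x-i\omega}\,dp,\qquad
g'(x)=(x^2+1)^{-3/2}=-\frac1\pi\int_\bbR\Re\frac1{(x-i\omega)^2}\,dp .
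\end{equation}
Put $F_t(y)=(A(t)-iy)^{-1}$ for $t\in\overline\bbR$ and $y>0$.

\begin{proof}[Proof of Proposition \ref{pR}]
The bounded invertible operators $(A(s)-i\omega)\vk^{-1}$ form an absolutely
continuous path with derivative $C(s)$. Differentiating the inverse gives, for
$-\infty\le a<b\le\infty$,
\begin{equation}\label{F}
F_b(\omega)-F_a(\omega)=-\int_a^bF_s(\omega)B'(s)F_s(\omega)\,ds .
\end{equation}
Let $L_s$ be the operator provided by Lemma \ref{lSym} for $T=\vk_s$ and
$V=B'(s)$. By \eqref{rel}, $\|L_s\|_1\le c\|C(s)\|_1$. The integrand in
\eqref{F} equals $ZL_sZ$, where $Z=\vk_s^{1/2}F_s(\omega)$ satisfies
$Z^*Z=ZZ^*=\vk_s(\vk_s^2+p^2)^{-1}$. Hence
\[
\|ZL_sZ\|_1\le\big\|Z|L_s|^{1/2}\big\|_2\,\big\||L_s|^{1/2}Z\big\|_2
=\tr\big(|L_s|\,\vk_s(\vk_s^2+p^2)^{-1}\big),
\]
and the integral of the right-hand side over $p\in\bbR$ is $\pi\|L_s\|_1$.
Thus the integrand in \eqref{F} is integrable in trace norm with respect to
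$(s,p)$, and
\begin{equation}\label{Fint}
\int_\bbR\|F_b(\omega)-F_a(\omega)\|_1\,dp\le\pi c\int_a^b\|C(s)\|_1\,ds .
\end{equation}
By \eqref{gint} and the spectral theorem,
\[
g(A(b))-g(A(a))=\frac1\pi\int_\bbR\Re\big(F_b(\omega)-F_a(\omega)\big)\,dp
\]
in the weak sense. By \eqref{Fint} this holds in $\cB_1$, and the asserted
continuity follows. Now take $a=-\infty$, $b=\infty$, and apply the trace.
Fubini's theorem, the self-adjointness of $L_s$, and the second formula in
\eqref{gint} give
\begin{align*}
\tr\big(g(A_+)-g(A_-)\big)
&=-\frac1\pi\int_\bbR\int_\bbR
\tr\big(L_s\,\vk_s\Re(F_s(\omega)^2)\big)\,dp\,ds\\
&=\int_\bbR\tr\big(\vk_s^{-1}L_s\vk_s^{-1}\big)\,ds=\int_\bbR w(s)\,ds .
\qedhere
\end{align*}
\end{proof}

\section{The Spectral Shift Functions and Pushnitski's Formula}\label{s6}

In this section we abbreviate $\xi_A=\xi(\,\cdot\,;A_+,A_-)$. By \eqref{xiA},
$\xi_A$ is integrable against $g'(\nu)\,d\nu=(\nu^2+1)^{-3/2}d\nu$.

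\begin{proof}[Proof of Proposition \ref{pA}]
One has $g_z=\psi_z\circ g$, where
\[
\psi_z(\mu)=\mu\big(\mu^2-z(1-\mu^2)\big)^{-1/2}.
\]
For $\mu\in[-1,1]$ the number $\mu^2-z(1-\mu^2)$ lies on the segment from $-z$
to $1$, which does not meet $(-\infty,0]$. So $\psi_z$ is smooth near
$[-1,1]$. Theorem \ref{tKrein}, applied to $g(A_\pm)$, shows that
$g_z(A_+)-g_z(A_-)\in\cB_1$ and
\begin{equation}\label{trA}
\tr\big(g_z(A_+)-g_z(A_-)\big)=\int_\bbR g_z'(\nu)\xi_A(\nu)\,d\nu
=-z\int_\bbR\frac{\xi_A(\nu)\,d\nu}{(\nu^2-z)^{3/2}} .
\end{equation}
The last expression is analytic in $z\in\bbC\setminus[0,\infty)$.
\end{proof}

The next argument is that of \cite{Pu} read backwards, which avoids taking
boundary values under the integral sign.

\begin{proof}[Proof of Theorem \ref{tPush}]
Let $\eta(\lambda)$ denote the right-hand side of \eqref{push}. The
substitution $\lambda=\nu^2+p^2$ shows that
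\[
\frac1\pi\int_{\nu^2}^\infty
\frac{d\lambda}{(\lambda-\nu^2)^{1/2}(\lambda-z)^2}
=\frac1{2(\nu^2-z)^{3/2}},\quad z\in\bbC\setminus[0,\infty).
\]
Take $z=-1$ and apply Tonelli's theorem to $|\xi_A|$. This shows that the
integral defining $\eta(\lambda)$ converges absolutely for a.e.\ $\lambda>0$,
and that $\eta\in L^1((0,\infty);(1+\lambda)^{-2}d\lambda)$. Fubini's theorem,
followed by \eqref{trA}, \eqref{1.2}, and \eqref{trH}, then gives
\[
\int_0^\infty\frac{\eta(\lambda)\,d\lambda}{(\lambda-z)^2}
=\frac12\int_\bbR\frac{\xi_A(\nu)\,d\nu}{(\nu^2-z)^{3/2}}
=\int_0^\infty\frac{\xi(\lambda;H_2,H_1)\,d\lambda}{(\lambda-z)^2}.
\]
Integrate in $z$, starting from $-1$, and take imaginary parts. The real
functions $\eta$ and $\xi(\,\cdot\,;H_2,H_1)$ are seen to have the same
Poisson integral, so they agree a.e.
\end{proof}

\section{The Index and the Spectral Flow}\label{s7}

From now on suppose that $0\in\rho(A_+)\cap\rho(A_-)$. By Proposition
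\ref{pR} and Weyl's theorem, $g(A(t))$ is norm continuous on $\overline\bbR$
and has constant essential spectrum, which does not contain $0$. By
compactness there are points $-\infty=t_0<t_1<\dots<t_N=\infty$ and numbers
$\e_j>0$ such that
\[
\pm\e_j\in\rho(A(t)),\quad
[-\e_j,\e_j]\cap\sigma_{\rm ess}(A(t))=\emptyset,\qquad t\in[t_{j-1},t_j].
\]

\begin{definition}[Phillips \cite{Ph}]\label{dSF}
The spectral flow of the path is
\[
\SF\big(\{A(t)\}_{t=-\infty}^\infty\big)=\sum_{j=1}^N
\Big(\rank E_{A(t_j)}([0,\e_j))-\rank E_{A(t_{j-1})}([0,\e_j))\Big).
\]
\end{definition}

Thus upward crossings of zero count positively. This is the orientation of
\cite{Le}, on which the proof in \cite{GLMST} relies. The defining formula in
\cite[Sect.\ 9]{GLMST} has the two terms in the opposite order, which is a
misprint: for $A(t)=\tanh t$ the index is $1$.

\begin{proof}[Proof of Theorem \ref{tIndex}]
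\emph{Step 1. The projections and the spectral shift functions.}
Choose $\delta\in(0,1)$ with $[-\delta,\delta]\subset\rho(g(A_\pm))$. Let
$\psi$ be smooth, equal to $1$ on $(-\infty,-\delta]$ and to $0$ on
$[\delta,\infty)$. Then $\psi(g(A_\pm))=E_\pm$. By Theorem \ref{tKrein},
$E_--E_+\in\cB_1$ and
\[
n:=\tr(E_--E_+)=-\int_{-\delta}^{\delta}\psi'(\mu)\,
\xi(\mu;g(A_+),g(A_-))\,d\mu .
\]
Here $-\psi'$ can be any test function on $(-\delta,\delta)$ with integral
$1$. Hence $\xi(\,\cdot\,;A_+,A_-)=n$ a.e.\ near $0$. By \eqref{push},
$\xi(\lambda;H_2,H_1)=n$ for a.e.\ small $\lambda>0$. By Theorem \ref{tProj},
the pair $(E_-,E_+)$ is Fredholm with index $n$.

\emph{Step 2. The index of $D$.}
Suppose that $0\in\sigma_{\rm ess}(H_1)$. Then there are $u_k\in\cW$,
orthonormal in $\cL$, with $Du_k\to0$. By \eqref{G} they are bounded in $\cW$,
so they tend weakly to zero in $\cW$. Since each $K(s)$ is compact,
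\eqref{comm} with $r=0$ and dominated convergence give $D^*u_k\to0$. Hence
$u_k'\to0$ and $A(\cdot)u_k\to0$ in $\cL$. In particular,
$\sup_t\|u_k(t)\|^2\le2\|u_k\|_\cL\|u_k'\|_\cL\to0$. There are $T,M>0$ with
$\|A(t)^{-1}\|\le M$ for $|t|\ge T$, and so
\[
1=\|u_k\|_\cL^2\le2T\sup_t\|u_k(t)\|^2+M^2\|A(\cdot)u_k\|_\cL^2
\longrightarrow0,
\]
a contradiction. Exchanging $D$ and $D^*$ shows that
$0\notin\sigma_{\rm ess}(H_2)$ as well. Thus $D$ is Fredholm. Apply
\eqref{trH} to an $f\in C_0^\infty(\bbR)$ with $f(0)=1$ and with support in a
sufficiently small neighborhood of $0$. Then $f(H_j)$ is the projection onto
$\ker(H_j)$, and
\[
\ind(D)=\Tr\big(f(H_1)-f(H_2)\big)=-n\int_0^\infty f'(\lambda)\,d\lambda=n .
\]

\emph{Step 3. The spectral flow.}
For $t\in[t_{j-1},t_j]$, the projection $P_j(t)=E_{A(t)}((-\infty,\e_j))$ is
the Riesz projection of $g(A(t))$ for the circle with diameter
$[-2,g(\e_j)]$. By Proposition \ref{pR} and the resolvent identity,
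$P_j(t)-P_j(t_{j-1})$ is continuous in $t$ with values in $\cB_1$. So its
trace is zero by Theorem \ref{tProj}. Since
$E_{A(t)}((-\infty,0))=P_j(t)-E_{A(t)}([0,\e_j))$, the $j$th term in
Definition \ref{dSF} equals
\[
\tr\big(E_{A(t_{j-1})}((-\infty,0))-E_{A(t_j)}((-\infty,0))\big).
\]
These terms add up to $n$.

\emph{Step 4. The determinant.}
Write $V=A_+-A_-$ and $F_\pm=F_{\pm\infty}$, so that
$\Delta(iy)=\det(I+VF_-(y))$. By \eqref{BC}, $V\vk^{-1}\in\cB_1$. Hence
$\|VF_-(y)\|_1\to0$ and $\Delta(iy)\to1$ as $y\to\infty$. The formula for the
logarithmic derivative of a determinant gives
\[
\frac{d}{dy}\ln\Delta(iy)=i\tr\big(F_+(y)VF_-(y)\big)
=-i\tr\big(F_+(y)-F_-(y)\big).
\]
The function $\|F_+(y)-F_-(y)\|_1$ is bounded on $(0,1]$, because $A_\pm$ are
boundedly invertible. It is integrable on $[1,\infty)$ by \eqref{Fint},
because $|\omega'(p)|\le1$. Since
$\int_0^\infty\Re\,(x-iy)^{-1}\,dy=\frac\pi2\sgn(x)$, we obtain
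\begin{align*}
\lim_{\e\downarrow0}\Im\ln\Delta(i\e)
&=\tr\int_0^\infty\Re\big(F_+(y)-F_-(y)\big)\,dy\\
&=\frac\pi2\tr\big(\sgn(A_+)-\sgn(A_-)\big)=\pi n .\qedhere
\end{align*}
\end{proof}

\end{document}
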